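\documentclass[twoside,12pt]{article}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\X{\mathbb{X}}
\def\cA{{\cal A}}\def\cC{{\cal C}}\def\cD{{\cal D}}\def\cF{{\cal F}}
\def\cH{{\cal H}}\def\cI{{\cal I}}\def\cK{{\cal K}}\def\cO{{\cal O}}
\def\cP{{\cal P}}\def\cR{{\cal R}}\def\cS{{\cal S}}\def\cW{{\cal W}}
\def\la{\langle}\def\ra{\rangle}
\def\eps{\epsilon}
\def\bmu{\boldsymbol{\mu}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\pagestyle{myheadings}
\markboth{Stable heavy particles on de Sitter space-time}{Stable heavy particles on de Sitter space-time}
\thispagestyle{empty}
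\begin{center}
{\Large \bf Stable heavy particles on de Sitter space-time are free}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

{\noindent\small {\bf Abstract.} We study local quantum field theories with positive metric on de Sitter space-time of dimension $d\geq2$, in a vacuum which is thermal for geodesic observers. Suppose that the representation of the de Sitter group has an irreducible subrepresentation in the principal series, of any integer spin and above the critical mass. We prove that this particle is the quantum of a free field, and that the free field splits off from the theory as a tensor factor. No asymptotic condition, mass gap or small coupling is assumed. The field is constructed as a central limit at future infinity and is then shown to be local at finite times. Hence a theory without a free factor has no stable heavy particle, and its K\"all\'en-Lehmann measures have no atom above the critical mass. Heavy ``in''- and ``out''-fields in the sense of Yang and Feldman coincide whenever they exist. An example shows that the theorem fails for the complementary series.}

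\vspace{.25cm}
{\small\noindent{\bf Keywords}: {\it de Sitter space-time, algebraic quantum field theory, scattering, particle stability, principal series, modular theory.}}

\section{Introduction}

Scattering theory describes an interacting quantum field by free fields in the remote past and future. Whether this is possible in a time-dependent gravitational field is a basic question. Gottschalk and Thaler \cite{GT} constructed local fields on globally hyperbolic space-times whose ``in''- and ``out''-fields, defined by the Yang-Feldman equations \cite{YF}, scatter non-trivially. They observed that a quasi-free incoming state need not be quasi-free for the outgoing field. Their concrete example is de Sitter space-time, and their state space has an indefinite metric. They expected the same effects in perturbation theory, which was confirmed by Gottschalk and Hack \cite{GH}. It is another matter whether such effects can occur in an exact theory with a Hilbert space of states.

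On de Sitter space-time there are reasons for doubt. Following Wigner, a stable particle is an irreducible subrepresentation of the symmetry group. We call it heavy if it lies in the principal series above its threshold; for spin zero and unit radius this means $m>m_c=(d-1)/2$. Nachtmann \cite{Na} and Bros, Epstein and Moschella \cite{BEM2} found in first order perturbation theory that heavy particles can decay, even into heavier ones. The latter authors also point out that the ingredients of Haag-Ruelle theory are missing, since the mass of a heavy particle is not isolated. A perturbative S-matrix is constructed in \cite{MMS}. Unitarity has been used to show that spectral densities are positive \cite{DGK} and that the decay width of a heavy field is non-negative, with an explicit formula at one loop \cite{GHSB,CCGH}. These results leave open whether the width can be exactly zero in an interacting theory.

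We show that heavy particles are stable only if they do not interact at all. In every theory obeying the axioms of Borchers and Buchholz \cite{BB}, and in every dimension, a stable heavy particle belongs to a free field which is a tensor factor of the theory (Theorem \ref{main}). The only input is the existence of the subrepresentation. The closest earlier results known to us concern Minkowski space-time. Narnhofer, Requardt and Thirring \cite{NRT} showed that quasi-particles with a sharp dispersion law do not scatter at positive temperature. Buchholz and Fredenhagen \cite{BF} showed that massless particles do not scatter in a dilation invariant theory. Tanimoto \cite{Ta} proved that massless particles in a four-dimensional conformal net generate a free subnet, which decouples in the scalar case. The last two results rest on Buchholz' collision theory \cite{Bu}. Here the collision theory has to be built first.

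After fixing the setting (Section \ref{s2}), we show that one-particle vectors can be localized in arbitrary open subsets of future infinity (Section \ref{s3}). This makes them infinitely divisible, and a version of Lindeberg's replacement argument turns them into Weyl operators (Section \ref{s4}). These operators resemble the fluctuation operators of \cite{GVV}, but they act on the original Hilbert space. As in \cite{Bu}, we control them through their large commutant. An interpolation argument then shows that they are localized in wedges (Section \ref{s5}), so that they are polarization-free generators in the sense of \cite{BBS}. A bound on the particle number yields the tensor decomposition (Section \ref{s6}). We draw the consequences for scattering in Section \ref{s7}, and show by an example that light particles behave differently (Section \ref{s8}). Two technical lemmas are proved in the appendices.

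The scope of the theorem is the following. It concerns Bose fields in a de Sitter vacuum. Fermi fields and the threshold $m=m_c$ are not treated, and no new model is constructed; for interacting nets in two dimensions see \cite{JM}. There is no conflict with \cite{GT,GH}. Our result says that, for heavy particles in such a vacuum, the scattering effects found there are incompatible with a positive metric.

\section{The algebraic setting}
\label{s2}

Let $d\geq2$ and $n=d-1$. De Sitter space-time $\X$ is the hyperboloid $x\cdot x=-1$ in $\R^{1+d}$ with signature $(+,-,\ldots,-)$, and $G=SO_0(1,d)$. A wedge is an image under $G$ of $\cW_0=\{x\in\X:x^1>|x^0|\}$. The space-like complement $\cW'$ of a wedge $\cW$ is again a wedge. We write $\Lambda_\cW(t)$ for the boosts with rapidity $t$ which preserve $\cW$ and are future directed there, and $a_t=\Lambda_{\cW_0}(t)$. Inner products are linear in the second argument.

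To each bounded, contractible, open $\cO\subset\X$ we assign a von Neumann algebra $\cA(\cO)$ on a Hilbert space $\cH$, preserving inclusions. For any open $\cS\subseteq\X$, let $\cA(\cS)$ be generated by the $\cA(\cO)$ with $\cO\subseteq\cS$. We adopt the axioms of \cite{BB} for a pure vacuum.

\begin{condition}
\label{cond}
(i) Algebras of space-like separated sets commute.

\noindent(ii) There is a continuous unitary representation $U$ of $G$ on $\cH$ such that $\alpha_g={\rm Ad}\,U(g)$ maps $\cA(\cO)$ onto $\cA(g\cO)$.

\noindent(iii) For each $\cO\neq\emptyset$ the algebras $\cA(g\cO)$, $g\in G$, generate $\cA(\X)$.

\noindent(iv) The $G$-invariant vectors are the multiples of a unit vector $\Omega$, which is cyclic for $\cA(\X)$. For every wedge $\cW$, the state $\omega=\la\Omega,\cdot\,\Omega\ra$ on $\cA(\cW)$ is a KMS state of positive temperature for the boosts $\Lambda_\cW(t)$.
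\end{condition}

We use the following results of \cite[Theorem 3.4 and Section 6]{BB}. The vector $\Omega$ is cyclic for $\cA(\cS)$ whenever $\cS\neq\emptyset$. Wedge duality $\cA(\cW)'=\cA(\cW')$ holds. If $U(\Lambda_\cW(t))=e^{itK_\cW}$, the modular operator of $(\cA(\cW),\Omega)$ is $\Delta_\cW=e^{-2\pi K_\cW}$. The modular conjugation $J$ of $\cW_0$ satisfies
\begin{equation}
\label{pct}
JU(g)J=U(rgr),\qquad r(x^0,x^1,x^2,\ldots,x^d)=(-x^0,-x^1,x^2,\ldots,x^d).
\end{equation}
Thus for $A\in\cA(\cW)$ the function $z\mapsto e^{izK_\cW}A\Omega$ is continuous and bounded by $\|A\|$ for $0\leq\im z\leq\pi$, is holomorphic in the interior, and equals $J_\cW A^*\Omega$ at $z=i\pi$. By the Howe-Moore theorem \cite{HM}, a vector fixed by a non-compact closed subgroup of $G$ is a multiple of $\Omega$.

An operator $A$ is called smooth if $g\mapsto\alpha_g(A)$ is $C^\infty$ in norm. Let $\cA_\infty(\cS)$ consist of the smooth operators which lie in $\cA(\cO)$ for some open $\cO$ with compact closure in $\cS$. This $*$-algebra is stable under the derivations coming from $G$. Smearing over $G$ shows that $\cA_\infty(\cS)\Omega$ is dense. Since $\cA_\infty(\cW)$ is invariant under the modular group, Takesaki's theorem \cite[Theorem IX.4.2]{Tak} gives $\cA_\infty(\cW)''=\cA(\cW)$.

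For a von Neumann algebra $\cal M$, let $H({\cal M})$ be the closure of $\{A\Omega:A=A^*\in{\cal M}\}$. Its symplectic complement $H({\cal M})'=\{\Phi:\im\la\Phi,H({\cal M})\ra=0\}$ is characterized by
\begin{equation}
\label{sympl}
\la\Phi,A\Omega\ra=\la A^*\Omega,\Phi\ra\qquad\forall A\in{\cal M},
\end{equation}
and $H({\cal M})''=H({\cal M})$. We abbreviate $H(\cW)=H(\cA(\cW))$. This is the space of fixed vectors of $J_\cW\Delta_\cW^{1/2}$, and $H(\cW')=H(\cW)'$.

Future infinity is the sphere $\cI=\mathbb{S}^n$ of light rays $\R_+(1,\vec e\,)$. The {\em shadow} of $x\in\X$ is the non-empty closed cap $\sh(x)=\{\vec e\in\cI:\vec x\cdot\vec e\geq x^0\}$. It transforms covariantly. If $x'$ lies in the causal future of $x$, then $\sh(x')\subseteq\sh(x)$. Hence points with disjoint shadows are space-like separated. For open $B\subseteq\cI$ we put
\begin{equation}
\cF(B)=\cA(\{x\in\X:\sh(x)\subset B\}),\qquad H(B)=H(\cF(B)).
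\end{equation}
These algebras are covariant, and they commute for disjoint sets. The vacuum is cyclic for $\cF(B)$ if $B\neq\emptyset$, and so it is separating if $B$ is not dense. We will often use that a bounded sequence in such an algebra converges strongly as soon as it converges on $\Omega$.

The boosts $\Lambda_\cW(t)$ have an attracting fixed point $p_\cW\in\cI$ and a repelling one $p_{\cW'}$. The shadow of a compact subset of $\cW$ does not contain $p_{\cW'}$, and it shrinks to $p_\cW$ under $\Lambda_\cW(t)$ as $t\to\infty$. We identify $\cI$ with $\R^n\cup\{\infty\}$ by stereographic projection, with $p_{\cW_0}=0$ and $p_{\cW_0'}=\infty$. Then $a_t$ acts as $y\mapsto e^{-t}y$. The group $G$ also contains the translations $\tau_y$ of $\R^n$ and the rotation group $M=SO(n)$, which preserves $\cW_0$. By (\ref{pct}), $J$ commutes with $U(a_t)$ and $U(M)$, and $JU(\tau_y)J=U(\tau_{-y})$.

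The principal series representations $I(\sigma,\mu)$ are induced from the stabilizer of $0\in\cI$. They are labeled by an irreducible representation $\sigma$ of $M$, the spin, and by $\mu\in\R$. For $\mu\neq0$ they are irreducible, and $I(\sigma,-\mu)\cong I(\sigma',\mu)$ for some $\sigma'$, see \cite[Chapter VII]{Kn}. The one-particle space of the Klein-Gordon field of mass $m>n/2$ in the Bunch-Davies state carries $I(1,\mu)$ with $\mu^2=m^2-n^2/4$ \cite{BM}.

A {\em particle space} is a non-zero $J$-invariant subspace $\cH_1\subset\cH$ on which $U$ is a finite direct sum of representations $I(\sigma,\mu)$ with $\mu>0$. The requirement of $J$-invariance is harmless. If $\cH_0\subset\cH$ carries $I(\sigma,\mu)$, then $J\cH_0$ carries $I(\bar\sigma,-\mu)$ by (\ref{pct}), so $\cH_0+J\cH_0$ is a particle space. The projection $E_1$ onto $\cH_1$ commutes with all $J_\cW$ and $\Delta_\cW$. Therefore
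\begin{equation}
H_1(\cW):=\cH_1\cap H(\cW)=E_1H(\cW).
\end{equation}
The symplectic complement of $H_1(\cW)$ in $\cH_1$ is $H_1(\cW')$. These two spaces intersect trivially, since a common vector is boost invariant. Hence their sum is dense in $\cH_1$.

Let $\Gamma(\cH_1)$ be the Bose Fock space with vacuum $\Omega_0$ and Weyl operators $W_0(\xi)=\exp i(a^*(\xi)+a(\xi))$. The free theory over $\cH_1$ has the wedge algebras $\cR(\cW)=\{W_0(\xi):\xi\in H_1(\cW)\}''$, cf.\ \cite{BGL}. For $I(1,\mu)$ it is the theory of the Klein-Gordon field.

\begin{theorem}
\label{main}
Let Condition \ref{cond} hold and let $\cH_1$ be a particle space. Then there is a unitary identification $\cH=\Gamma(\cH_1)\otimes\cK$ under which $\Omega=\Omega_0\otimes\Omega_\cK$, each $\xi\in\cH_1$ corresponds to $\xi\otimes\Omega_\cK$, and
\begin{equation}
\label{split}
U(g)=\Gamma(U(g)|_{\cH_1})\otimes U_\cK(g),\qquad \cA(\cW)=\cR(\cW)\,\bar\otimes\,\cA_\cK(\cW)
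\end{equation}
for all $g\in G$ and all wedges $\cW$. Here $U_\cK$ is a unitary representation and the $\cA_\cK(\cW)$ are von Neumann algebras on $\cK$. The algebras $\bigcap_{\cW\supseteq\cO}\cA(\cW)$ of the dual net factorize in the same way.
\end{theorem}

In this situation we say that the theory has a {\em heavy free factor}. The proof occupies Sections \ref{s3}--\ref{s6}. Throughout, $\cH_1$ is fixed and is realized in the non-compact picture as $L^2(\R^n,V)$ with $\dim V<\infty$. There
\begin{equation}
\label{ps}
(U(\tau_y)F)(z)=F(z-y),\qquad (U(a_t)F)(z)=e^{(n/2+i\bmu)t}F(e^tz),
\end{equation}
where $\bmu$ is a positive definite matrix. The group $M$ acts by rotating the argument and by a representation on $V$ which commutes with $\bmu$. The elements of $C_0^\infty(\R^n,V)$ are smooth vectors.

\section{Localization at future infinity}
\label{s3}

Let $\cH^\infty$ be the Fr\'echet space of smooth vectors of $U$. For a finite set $\Sigma$ of irreducible representations of $M$, let $\cH^\infty_\Sigma\subseteq\cH^\infty$ be the subspace in which only these representations occur. Vectors in some $\cH^\infty_\Sigma$ are called $M$-finite.

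A heavy particle contributes a term $e^{(i\mu-n/2)t}$ to correlations at late times. This term may be dominated by the contributions of light states, about which we assume nothing. We therefore extract it as a residue. For $\Phi\in\cH^\infty$ and $M$-finite $\Psi$ let
\begin{equation}
\ell(s;\Phi,\Psi)=\int_0^\infty e^{(n/2-s)t}\la\Phi,U(a_t)\Psi\ra\,dt,\qquad \re s>n/2.
\end{equation}

\begin{lemma}
\label{residue}
The function $\ell(\,\cdot\,;\Phi,\Psi)$ continues holomorphically to the quadrant $\re s>0$, $\im s>0$. For each $\mu>0$ the limit
\[
b_\mu(\Phi,\Psi)=\lim_{\eps\downarrow0}\eps\,\ell(i\mu+\eps;\Phi,\Psi)
\]
exists, and $b_\mu(\Phi,\cdot)$ is a continuous linear functional on each $\cH^\infty_\Sigma$.
\end{lemma}

The proof is given in Appendix \ref{appA}. Changing the integrand on a bounded interval adds an entire function to $\ell$, which does not affect $b_\mu$. In particular,
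\begin{equation}
\label{scal}
b_\mu(\Phi,U(a_t)\Psi)=e^{(i\mu-n/2)t}\,b_\mu(\Phi,\Psi).
\end{equation}
For $\Phi\in\cH^\infty$ all derivatives of $\Phi_1=E_1\Phi$ are square integrable, so $\Phi_1$ is a smooth function with bounded derivatives. Let $f\in C_0^\infty(\R^n)$ be radial with integral one, and let $\bmu v=\mu v$. By (\ref{ps}),
\[
e^{nt/2}\la\Phi,U(a_t)(f\otimes v)\ra=e^{i\mu t}\int\la\Phi_1(e^{-t}z),v\ra f(z)\,dz=e^{i\mu t}\la\Phi_1(0),v\ra+O(e^{-t}),
\]
and thus
\begin{equation}
\label{eval}
b_\mu(\Phi,f\otimes v)=\la\Phi_1(0),v\ra.
\end{equation}

On $\cH_1$ we now define $(\rho F)(z)=F(-z)$ and
\begin{equation}
\kappa=e^{-\pi\bmu-i\pi n/2},\qquad \Xi F=F+J\rho\kappa F.
\end{equation}
Since $\|\kappa\|<1$, the real-linear map $\Xi$ has a bounded inverse on $\cH_1$. It commutes with $U(\tau_y)$ and $U(a_t)$. For open $B\subseteq\cI$ let $L^2(B,V)$ be the space of functions vanishing almost everywhere outside $B$, and put $L(B)=\Xi L^2(B,V)$.

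\begin{theorem}
\label{loc}
For every open $B\subseteq\cI$ one has $L(B)\subseteq H(B)$. If $B$ is an open spherical cap, then $E_1H(B)\subseteq L(B)$.
\end{theorem}

We first consider a smooth vector $\Phi\in H(B)'$. Fix $y\in B\cap\R^n$ and an eigenvalue $\mu$ of $\bmu$, and put $\Phi^y=U(\tau_{-y})\Phi$. Let $A\in\cA_\infty(\cW_0)$ be such that $\alpha_M(A)$ spans a finite-dimensional space. For large $t$ we have $\alpha_{\tau_ya_t}(A)\in\cF(B)$, so (\ref{sympl}) gives
\[
\la\Phi^y,U(a_t)A\Omega\ra=\la U(a_t)A^*\Omega,\Phi^y\ra=\la J\Phi^y,U(a_t)JA^*\Omega\ra.
\]
Consequently
\begin{equation}
\label{b1}
b_\mu(\Phi^y,A\Omega)=b_\mu(J\Phi^y,JA^*\Omega).
\end{equation}

Next we use the KMS property. Let $Y$ be a monomial in eigenvectors of ${\rm Ad}\,a_t$ in the Lie algebra. Then $dU(Y)U(a_t)A\Omega=e^{jt}U(a_t)A_Y\Omega$ with $j\in\Z$ and $A_Y\in\cA_\infty(\cW_0)$. Tested against smooth vectors, this identity continues to the strip $0\leq\im t\leq\pi$. Hence $z\mapsto e^{izK_{\cW_0}}A\Omega$ is continuous on the strip, and holomorphic inside, as a function with values in some $\cH^\infty_\Sigma$. By Lemma \ref{residue} we may continue (\ref{scal}) with $\Psi=A\Omega$ to $t=i\pi$. Together with (\ref{b1}) this shows that the functional
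\[
\lambda(\Psi)=b_\mu(\Phi^y,\Psi)-e^{-\pi\mu-i\pi n/2}\,b_\mu(J\Phi^y,\Psi)
\]
vanishes at $\Psi=A\Omega$.

We claim that $\lambda$ vanishes on every $\cH^\infty_\Sigma$. The projection $E_\Sigma$ onto the $M$-types in $\Sigma$ is an integral of $U(M)$ against a sum of characters. Let $\cO$ have compact closure in $\cW_0$, and let $h\in C_0^\infty(G)$ be supported close to the identity. For $A_0\in\cA(\cO)$ the vector $E_\Sigma U(h)A_0\Omega$ is of the form $A\Omega$ just considered. The functional $\lambda\circ E_\Sigma U(h)$ is bounded on $\cH$ and vanishes on the dense set $\cA(\cO)\Omega$, so it is zero. Letting $h$ run through an approximate identity proves the claim.

We may thus insert $\Psi=f\otimes v$. By (\ref{eval}) and $J\Phi^y=U(\tau_y)J\Phi$ we obtain
\[
\la\Phi_1(y),v\ra=\la(J\Phi_1)(-y),\kappa v\ra\qquad\forall y\in B\cap\R^n,\ v\in V.
\]
For $F\in L^2(B,V)$ integration gives $\la\Phi,F\ra=\la J\Phi_1,\rho\kappa F\ra=\la J\rho\kappa F,\Phi\ra$. Hence $\la\Phi,\Xi F\ra$ is real.

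Now let $\Phi\in H(B)'$ be arbitrary, and let $F$ have compact support in $B\cap\R^n$. Choose an open $B_0\supset\supp F$ with closure in $B$. For real $h\in C_0^\infty(G)$ supported close to the identity, $U(h)\Phi$ is a smooth vector in $H(B_0)'$. So $\la U(h)\Phi,\Xi F\ra$ is real, and in the limit $\la\Phi,\Xi F\ra$ is real. This gives $\Xi F\in H(B)''=H(B)$. The first assertion follows by continuity.

Finally, let $B$ be a cap with open exterior $B^e$, and let $\Psi\in H(B)$. Write $E_1\Psi=\xi+\xi^e$ with $\xi\in L(B)$ and $\xi^e\in L(B^e)$. By the first assertion and locality, $E_1\Psi$ and $\xi$ are symplectically orthogonal to $L(B^e)$. Hence so is $\xi^e$. But $\xi^e$ is also symplectically orthogonal to $L(B)$, and $L(B)+L(B^e)=\cH_1$. Thus $\xi^e=0$, which proves Theorem \ref{loc}.

\section{Construction of the outgoing field}
\label{s4}

By Theorem \ref{loc}, a one-particle vector can be cut into many small pieces which are created by mutually commuting operators. We show that the exponentials of sums of these operators converge. Only second moments will be needed.

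\begin{theorem}
\label{weyl}
There is a strongly continuous map $\xi\mapsto W(\xi)$ from $\cH_1$ to the unitary operators on $\cH$ with the following properties.

\noindent(i) $W(\xi_1)W(\xi_2)=e^{-i\im\la\xi_1,\xi_2\ra}W(\xi_1+\xi_2)$.

\noindent(ii) $W(\xi)\in\cF(B)$ if $\xi\in L(B)$.

\noindent(iii) The self-adjoint generator $\psi(\xi)$ of $s\mapsto W(s\xi)$ satisfies $\psi(\xi)\Omega=\xi$.

\noindent(iv) $\omega(W(\xi))=e^{-\|\xi\|^2/2}$.
\end{theorem}

Let $Q_0=(0,1)^n$. A cube of generation $k\geq0$ is a set $Q=2^{-k}(z+Q_0)$ with $z\in\Z^n$. With $t=k\log2$, $g_Q=a_t\tau_z$ and $\eps=|Q|^{1/2}$ we have $Q=g_QQ_0$. Writing $\eta(v)=\Xi(1_{Q_0}\otimes v)\in H(Q_0)$, we get from (\ref{ps})
\begin{equation}
\label{cube}
\Xi(1_Q\otimes v)=\eps\,U(g_Q)\,\eta(e^{-i\bmu t}v).
\end{equation}
The first lemma is a law of large numbers. It says that commutators are c-numbers.

\begin{lemma}
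\label{cnumber}
For $\eta_j=\eta(v_j)$, $j=1,2$, and $R\in\cF(Q_0)'$,
\[
\la\eta_2,R\eta_1\ra-\la\eta_1,R\eta_2\ra=-2i\im\la\eta_1,\eta_2\ra\,\omega(R).
\]
\end{lemma}

Denote the left hand side by $\beta(R)$. Split $\eta_1$ and $\eta_2$ into their pieces (\ref{cube}) on the $2^{nk}$ cubes $Q\subseteq Q_0$ of generation $k$. If $Q\neq Q'$, $\zeta\in H(Q)$ and $\zeta'\in H(Q')$, then $\la\zeta,R\zeta'\ra=\la\zeta',R\zeta\ra$ by locality. So only the terms with $Q=Q'$ contribute to $\beta(R)$. We let $k\to\infty$ along a sequence for which $e^{-i\bmu t}\to1$; it exists by compactness of the unitary group of $V$. Choose self-adjoint $A_j\in\cF(Q_0)$ with $\|A_j\Omega-\eta_j\|<\delta<1$. For large $k$ in the sequence,
\[
\beta(R)=\Big\la R^*\Omega,\,U(a_t)\,2^{-nk}\!\!\sum_{z\in\{0,\ldots,2^k-1\}^n}\!\!U(\tau_z)[A_2,A_1]\Omega\Big\ra+O(\delta),
\]
uniformly in $k$. By the mean ergodic theorem and the Howe-Moore theorem, the average over $z$ converges in norm to $\omega([A_2,A_1])\Omega$. Since $\omega([A_2,A_1])=\beta(1)+O(\delta)$ and $\delta$ is arbitrary, $\beta(R)=\beta(1)\omega(R)$. This is the assertion.

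\begin{lemma}
\label{taylor}
Let $v_1,v_2$ range over a bounded subset of $V$, and put $\eta_1=\eta(v_1)$, $\eta_2=\eta(v_2)$, $\eta_3=\eta_1+\eta_2$. Let $A_j\in\cF(Q_0)$ be self-adjoint with $\|A_j\Omega-\eta_j\|\leq\eps^3$, and let $R\in\cF(Q_0)'$ with $\|R\|\leq1$. Then, as $\eps\to0$,
\[
\omega\Big(R\big(e^{i\eps^2\im\la\eta_1,\eta_2\ra}\,e^{-i\eps A_3}e^{i\eps A_1}e^{i\eps A_2}-1\big)\Big)=o(\eps^2),
\]
uniformly in $v_j$, $A_j$ and $R$.
\end{lemma}

No bound on $\|A_j\|$ is assumed. It suffices to argue along an arbitrary sequence $\eps\to0$ with arbitrary admissible data. Let $h$ be a bounded continuous function on $\R$. Since $\eps A_j\Omega\to0$, Chebyshev's inequality gives $h(\eps A_j)\Omega\to h(0)\Omega$. Hence $h(\eps A_j)\to h(0)$ strongly. The convergence is uniform on the relatively compact set of all $\eta_l$, and so
\begin{equation}
\label{h}
h(\eps A_j)A_l\Omega=h(0)\eta_l+o(1).
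\end{equation}
Put $u_j=e^{i\eps A_j}-1$. We use $e^{ix}-1=ixh_1(x)=ix-\frac12x^2h_2(x)$, where $h_1,h_2$ are bounded and continuous with value $1$ at $0$. By (\ref{h}),
\begin{gather*}
u_j\Omega=i\eps\eta_j+o(\eps),\qquad u_j^*\Omega=-i\eps\eta_j+o(\eps),\qquad u_1u_2\Omega=o(\eps),\\
\omega(Ru_j)=i\eps\la\Omega,R\eta_j\ra-\tfrac12\eps^2\la\eta_j,R\eta_j\ra+o(\eps^2).
\end{gather*}
For the last formula we moved one factor $A_j$ through $R$. The same formula holds for $u_j^*$ with the opposite sign of the first term.

Now expand $w=(1+u_3^*)(1+u_1)(1+u_2)$. In $\omega(R(w-1))$ the terms of order $\eps$ cancel. Up to $o(\eps^2)$, the term $\omega(Ru_1u_2)$ is $-\eps^2\la\eta_1,R\eta_2\ra$, the term $\omega(Ru_3^*(u_1+u_2))$ is $\eps^2\la\eta_3,R\eta_3\ra$, and $\omega(Ru_3^*u_1u_2)$ is zero. Adding up and using Lemma \ref{cnumber}, we find
\begin{align*}
\omega(R(w-1))&=\tfrac12\eps^2\big(\la\eta_2,R\eta_1\ra-\la\eta_1,R\eta_2\ra\big)+o(\eps^2)\\
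&=-i\eps^2\im\la\eta_1,\eta_2\ra\,\omega(R)+o(\eps^2).
\end{align*}
The phase factor in the statement cancels the main term. This proves Lemma \ref{taylor}.

We turn to the proof of Theorem \ref{weyl}. A step function is an $F\in\cH_1$ with bounded support which is constant on the cubes of some generation. For $k$ at least this generation, a {\em $k$-approximant} of $F$ is a sum $X=\sum_QX_Q$ over the cubes of generation $k$, where
\begin{equation}
X_Q=X_Q^*\in\cF(Q),\qquad\|X_Q\Omega-\Xi(1_QF)\|\leq|Q|^2,
\end{equation}
and $X_Q=0$ if $F=0$ on $Q$. Approximants exist by Theorem \ref{loc}, and $X\Omega\to\Xi F$ as $k\to\infty$. Grouping terms shows that a $k'$-approximant is a $k$-approximant for $k'\geq k$. Likewise, for $s\in\R$ and sufficiently large $k'$, its multiple by $s$ is a $k$-approximant of $sF$.

Let $F_1$, $F_2$ and $F_3=F_1+F_2$ be step functions with $k$-approximants $X_j$, and put $\xi_j=\Xi F_j$. Define
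\[
\theta_Q=\im\la\Xi(1_QF_1),\Xi(1_QF_2)\ra,\qquad w_Q=e^{i\theta_Q}e^{-iX_{3,Q}}e^{iX_{1,Q}}e^{iX_{2,Q}}\in\cF(Q).
\]
By locality $\sum_Q\theta_Q=\im\la\xi_1,\xi_2\ra$, and the unitaries $w_Q$ commute. Only $O(\eps^{-2})$ of them differ from $1$. We enumerate these and write
\[
\omega\Big(\prod_Qw_Q\Big)-1=\sum_l\omega\big(R_l(w_{Q_l}-1)\big),\qquad R_l=\prod_{j<l}w_{Q_j}\in\cF(Q_l)'.
\]
After applying $\alpha_{g_{Q_l}}^{-1}$ and using (\ref{cube}), each summand has the form treated in Lemma \ref{taylor}. So the sum tends to zero. Since $\prod_Qw_Q$ is unitary, this means
\begin{equation}
\label{key}
\big\|e^{iX_1}e^{iX_2}\Omega-e^{-i\im\la\xi_1,\xi_2\ra}e^{iX_3}\Omega\big\|\longrightarrow0\qquad(k\to\infty),
\end{equation}
uniformly over all $k$-approximants.

Taking $F_2=0$, we see that $e^{iX}\Omega$ converges as $k\to\infty$, with a limit independent of the approximants $X$ of $F$. All of them lie in $\cF(B)$ for one bounded $B\subset\R^n$. Hence $e^{\pm iX}$ converge strongly, and $W(\Xi F)=\lim e^{iX}$ is unitary. It lies in $\cF(B)$ for every open $B$ containing the cubes of some generation on which $F\neq0$. By (\ref{key}), the relation (i) holds on the separating vector $\Omega$, and hence as an operator identity. Passing to the limit in $(e^{isX}-1)\Omega=i\int_0^se^{iuX}X\Omega\,du$ gives
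\begin{equation}
\label{duh}
(W(s\xi)-1)\Omega=i\int_0^sW(u\xi)\xi\,du,\qquad\xi=\Xi F.
\end{equation}
From (i) and (\ref{duh}) we get $\|W(\xi)\Omega-W(\xi')\Omega\|\leq\|\xi-\xi'\|+|\im\la\xi,\xi'\ra|$.

Let $B_\pm$ be the half-spaces $\{\pm y_1>0\}$. As $\Omega$ is separating for $\cF(B_\pm)$, the last estimate extends $W$ to a strongly continuous map on each $L(B_\pm)$. Since $\Xi^{-1}$ is bounded, $\cH_1$ is the topological direct sum of $L(B_+)$ and $L(B_-)$. Using (i), we thus obtain a strongly continuous extension to $\cH_1$, for which (i) and (\ref{duh}) persist. This gives (iii). It also gives (ii), because every element of $L^2(B,V)$ is a limit of step functions carried by cubes in $B$.

For (iv), let $\varphi(s)=\omega(W(s\xi))$. By (i),
\[
W(ti\xi)W(s\xi)=e^{2ist\|\xi\|^2}W(s\xi)W(ti\xi).
\]
We take the vacuum expectation value and differentiate at $t=0$, using $\psi(i\xi)\Omega=i\xi$. The result is
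\[
\la\xi,W(s\xi)\Omega\ra+\la\Omega,W(s\xi)\xi\ra=2is\|\xi\|^2\varphi(s).
\]
Each term on the left equals $-i\varphi'(s)$. Hence $\varphi'(s)=-s\|\xi\|^2\varphi(s)$, and Theorem \ref{weyl} follows.

\section{Properties of the outgoing field}
\label{s5}

So far the field is localized only at infinity. We now show that it is localized in space-time. The geometric reason is that every observable in a wedge can be boosted until its shadow is arbitrarily small.

\begin{theorem}
\label{local}
For every wedge $\cW$ and every $\xi\in H_1(\cW)$ one has $W(\xi)\in\cA(\cW)$. Moreover, $\alpha_g(W(\xi))=W(U(g)\xi)$ for all $g\in G$ and $\xi\in\cH_1$.
\end{theorem}

The main difficulty concerns domains. It is removed by the following lemma.

\begin{lemma}
\label{dom}
Let $\cO$ have compact closure in a wedge $\cW$, let $B\subset\cI$ be open with $p_\cW\notin\bar B$, and let $k\in\N$. Let $\delta$ be the derivation generating $\alpha_{\Lambda_\cW(t)}$. There is a constant $C$ such that, for all $A\in\cA_\infty(\cO)$ and $\xi\in L(B)$, the vector $A\Omega$ is in the domain of $\psi(\xi)^k$ and
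\[
\|\psi(\xi)^kA\Omega\|\leq C\,\|\xi\|^k\sum_{j=0}^{k+1}\|\delta^jA\|.
\]
\end{lemma}

We may assume $\|\xi\|=1$. For $R\geq1$ let $e_R\in\cF(B)$ be the spectral projection of $|\psi(\xi)|$ for $(R,\infty)$. By Theorem \ref{weyl} (iv), $\psi(\xi)$ has a standard Gaussian distribution in the vacuum, so $\|e_R\Omega\|\leq2e^{-R^2/4}$. Put $\Psi(z)=e^{izK_\cW}A\Omega$. There is a $t_0$, depending only on $\cO$, $\cW$ and $B$, such that the shadow of $\Lambda_\cW(t)\cO$ avoids $\bar B$ for $t\geq t_0$. For these $t$ the boosted operator commutes with $e_R$, and
\[
\|e_R\Psi(t)\|\leq2\|A\|e^{-R^2/4}.
\]
On the whole strip $0\leq\im z\leq\pi$ we have $\|e_R\Psi(z)\|\leq\|A\|$, and $\log\|e_R\Psi(z)\|$ is subharmonic. The harmonic measure of $[t_0,\infty)$ at $z=is$ is
\[
\frac1{2\pi}\int_{t_0}^\infty\frac{\sin s}{\cosh t-\cos s}\,dt\geq4\gamma s\qquad(0<s\leq1)
\]
for some $\gamma>0$. The two-constants theorem therefore gives $\|e_R\Psi(is)\|\leq2\|A\|e^{-\gamma sR^2}$. The same bound holds for $\Psi^{(j)}$ with $\delta^jA$ in place of $A$. By Taylor's formula at the point $is$,
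\[
\|e_RA\Omega\|\leq2e^{-\gamma sR^2}\sum_{j=0}^k\|\delta^jA\|+s^{k+1}\|\delta^{k+1}A\|.
\]
Choosing $s=1/R$, we obtain $\|e_RA\Omega\|\leq C'R^{-k-1}\sum_{j\leq k+1}\|\delta^jA\|$. Integration against the spectral measure proves Lemma \ref{dom}.

To prove Theorem \ref{local}, let $\xi=E_1A_0\Omega$ with self-adjoint $A_0\in\cA_\infty(\cW)$. Such vectors are dense in $H_1(\cW)$, so it suffices to treat them. There is an open cap $B$ with $A_0\in\cF(B)$ and $p_{\cW'}\notin\bar B$. By Theorem \ref{loc}, $\xi\in L(B)$. Thus $\psi=\psi(\xi)$ is affiliated with $\cF(B)$. By Lemma \ref{dom}, applied to $\cW'$, all powers of $\psi$ are defined on $\cA_\infty(\cW')\Omega$.

Choose a non-empty open $\cS\subset\cW'$ whose shadow avoids $\bar B$. In the following, $A$ ranges over $\cA_\infty(\cW')$ and $C$ over $\cA_\infty(\cS)$. The operators $C$ commute with $\psi$, and the vectors $C\Omega$ are dense. Since $\xi\in H(\cW')'$, formula (\ref{sympl}) gives
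\[
\la C\Omega,\psi A\Omega\ra=\la C\xi,A\Omega\ra=\la\xi,C^*A\Omega\ra=\la A^*C\Omega,\xi\ra=\la C\Omega,A\xi\ra.
\]
Hence $\psi A\Omega=A\xi$ for every $A$. If $\psi^kA\Omega=A\psi^k\Omega$, then
\begin{align*}
\la C\Omega,\psi^{k+1}A\Omega\ra&=\la C\xi,A\psi^k\Omega\ra=\la A^*C\xi,\psi^k\Omega\ra\\
&=\la\psi A^*C\Omega,\psi^k\Omega\ra=\la C\Omega,A\psi^{k+1}\Omega\ra.
\end{align*}
So $\psi^kA\Omega=A\psi^k\Omega$ for all $k$. Because $\psi$ is Gaussian in the vacuum, the exponential series converges on both sides, and $W(\xi)A\Omega=AW(\xi)\Omega$. Applying this to products $A_1A_2$ shows that $W(\xi)$ commutes with $\cA_\infty(\cW')$. By wedge duality, $W(\xi)\in\cA(\cW)$.

For covariance we use the following uniqueness property. {\em Let $\psi_1,\psi_2$ be self-adjoint operators affiliated with $\cA(\cW)$, with Gaussian distributions in the vacuum and $\psi_1\Omega=\psi_2\Omega=\xi$. Then $\psi_1=\psi_2$.} Indeed, $\la A\Omega,\psi_j^{k+1}\Omega\ra=\la A\xi,\psi_j^k\Omega\ra$ for $A\in\cA(\cW)'$. By induction $\psi_1^k\Omega=\psi_2^k\Omega$ for all $k$. Hence $e^{is\psi_1}$ and $e^{is\psi_2}$ agree on the separating vector $\Omega$.

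For $\xi\in H_1(\cW)$, this applies to $U(g)\psi(\xi)U(g)^*$ and $\psi(U(g)\xi)$ in the wedge $g\cW$. Since $H_1(\cW)+H_1(\cW')$ is dense in $\cH_1$, the Weyl relations and continuity give covariance for all $\xi$. This proves Theorem \ref{local}.

\section{Decoupling of the free field}
\label{s6}

We know that the vacuum is a Fock vacuum for the Weyl operators. It remains to exclude other representations of the commutation relations on the rest of $\cH$. Let
\[
a(\xi)=\tfrac12\big(\psi(\xi)+i\psi(i\xi)\big),\qquad a^*(\xi)=\tfrac12\big(\psi(\xi)-i\psi(i\xi)\big),
\]
and fix a non-empty open set $\cO$ with compact closure in $\cW_0$.

\begin{lemma}
\label{number}
For $A\in\cA_\infty(\cO)$, the vector $A\Omega$ is in the domain of every $\psi(\xi)$, and the antilinear map $T_A:\xi\mapsto a(\xi)A\Omega$ is a Hilbert-Schmidt map from $\cH_1$ to $\cH$.
\end{lemma}

The proof is given in Appendix \ref{appB}. The lemma says that the dense set of vectors $A\Omega$ has finite expected particle number $\sum_j\|a(\xi_j)A\Omega\|^2$, where $(\xi_j)$ is an orthonormal basis of $\cH_1$. A regular state of the Weyl algebra with finite expected particle number is normal in the Fock representation \cite[Theorem 5.2.14]{BR}. Hence $W$ is a multiple of the Fock representation:
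\[
\cH=\Gamma(\cH_1)\otimes\cK,\qquad W(\xi)=W_0(\xi)\otimes1.
\]
By Theorem \ref{weyl} (iv), $\Omega$ induces the pure Fock state on the first factor, so $\Omega=\Omega_0\otimes\Omega_\cK$. By (iii), $\xi=\psi(\xi)\Omega$ corresponds to $\xi\otimes\Omega_\cK$. By covariance, $U(g)(\Gamma(U(g)|_{\cH_1})^*\otimes1)$ commutes with all $W(\xi)$. It therefore has the form $1\otimes U_\cK(g)$.

Araki's duality theorem \cite{Ar} states that the commutant of the Weyl algebra of a closed real subspace is the Weyl algebra of its symplectic complement. It also shows that the algebra is a factor when the two subspaces intersect trivially. So $\cR(\cW)$ is a factor with commutant $\cR(\cW')$. Theorem \ref{local}, applied to $\cW$ and $\cW'$, yields
\[
\cR(\cW)\otimes1\ \subseteq\ \cA(\cW)\ \subseteq\ (\cR(\cW')\otimes1)'=\cR(\cW)\,\bar\otimes\,{\cal B}(\cK).
\]
The splitting theorem of Ge and Kadison \cite{GK} says that a von Neumann algebra between $\cR\otimes1$ and $\cR\,\bar\otimes\,{\cal B}(\cK)$, with $\cR$ a factor, has the form $\cR\,\bar\otimes\,{\cal N}$. This gives (\ref{split}). Finally, taking commutants and using the commutation theorem for tensor products \cite[Theorem IV.5.9]{Tak}, we get
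\[
\bigcap_{\cW\supseteq\cO}\cA(\cW)=\Big(\bigcap_{\cW\supseteq\cO}\cR(\cW)\Big)\,\bar\otimes\,\Big(\bigcap_{\cW\supseteq\cO}\cA_\cK(\cW)\Big)
\]
for every $\cO$ contained in a wedge. The proof of Theorem \ref{main} is complete.

\section{Scattering behavior}
\label{s7}

The construction of Section \ref{s4} can also be carried out at past infinity. Formally, one applies it to the time-reflected net on the complex conjugate Hilbert space, which again fulfills Condition \ref{cond}. For $\xi\in H_1(\cW)$ the resulting incoming field is affiliated with $\cA(\cW)$, is Gaussian in the vacuum, and maps $\Omega$ to $\xi$. By the uniqueness property of Section \ref{s5} it equals $\psi(\xi)$. So incoming and outgoing fields of heavy particles always exist, and they coincide.

We now pass to point fields. Let $\phi$ be a Hermitean, local and covariant scalar Wightman field on $\cH$, cf.\ \cite{BEM1}. Let $\cP(\cS)$ be its polynomial algebra for the open set $\cS$, and put $\cD=\cP(\X)\Omega$. We say that $\phi$ {\em belongs to the net} if, for every non-empty open $\cS$, the space $\cP(\cS)\Omega$ is dense and
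\begin{equation}
\label{weak}
\la P^*\Phi,X\Psi\ra=\la\Phi,XP\Psi\ra\qquad\forall P\in\cP(\cS),\ X\in\cA(\cS)',\ \Phi,\Psi\in\cD.
\end{equation}
Let $D_m^+$ denote the Bunch-Davies two-point function of mass $m$. An atom at $m>n/2$ in a K\"all\'en-Lehmann representation $\int D^+_m\,d\varrho(m)$ gives a subrepresentation $I(1,\mu)$ of $U$. Thus Theorem \ref{main} has the following consequence.

\begin{corollary}
\label{noatom}
Let Condition \ref{cond} hold. Then $U$ has a subrepresentation $I(\sigma,\mu)$ with $\mu\neq0$ if and only if the theory has a heavy free factor. If it has none, the K\"all\'en-Lehmann measure of a field belonging to the net has no atom at any mass $m>(d-1)/2$.
\end{corollary}

Next we consider the asymptotic condition used in \cite{GT}. Let $G_{\rm r}f$ and $G_{\rm a}f$ be the solutions of $(\Box+m^2)u=f$ supported in the causal past and the causal future of $\supp f$, respectively. Let $\chi_k\in C_0^\infty(\X)$ be cut-off functions exhausting $\X$. The Yang-Feldman equations define
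\begin{equation}
\label{yf}
\phi^{\rm in/out}(f)\Psi=\lim_{k\to\infty}\phi\big(f-(\Box+m^2)(\chi_kG_{\rm r/a}f)\big)\Psi,\qquad\Psi\in\cD.
\end{equation}

\begin{corollary}
\label{trivial}
Let Condition \ref{cond} hold, let $\phi$ belong to the net, and let $m>(d-1)/2$. Suppose that the limits (\ref{yf}) exist weakly in $\cH$ and define covariant solutions of the Klein-Gordon equation, and that the two-point function of $\phi^{\rm in}$ is a positive multiple of $D_m^+$. Then the theory has a heavy free factor, and $\phi^{\rm in}=\phi^{\rm out}$ on $\cD$.
\end{corollary}

The Casimir operator of $U$ acts on $\phi(f)\Omega$ and $\phi^{\rm in/out}(f)\Omega$ as $\Box$ acts on $f$. Let $E$ be its spectral projection for the eigenvalue $-m^2$. Then $E$ fixes $\phi^{\rm in/out}(f)\Omega$ and annihilates $\phi((\Box+m^2)h)\Omega$ for every test function $h$. Applying $E$ to (\ref{yf}) gives
\[
\phi^{\rm in}(f)\Omega=\phi^{\rm out}(f)\Omega=E\phi(f)\Omega=:\xi_f.
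\]
By assumption these vectors span a copy of $I(1,\mu)$. It lies in a particle space $\cH_1$, and Theorem \ref{main} gives the first assertion.

For the second we may assume, by a partition of unity, that $f$ is real and supported in a wedge $\cW$. Then $\phi(f)\Omega\in H(\cW)$ by (\ref{weak}). Since $E$ commutes with $J_\cW$ and $\Delta_\cW$, we have $\xi_f\in H_1(\cW)$. So $\psi=\psi(\xi_f)$ is affiliated with $\cA(\cW)=\cA(\cW')'$. Let $\psi_R$ be its spectral truncation to $[-R,R]$, and let $P_1,P_2\in\cP(\cW')$. By (\ref{weak}), $\|\psi_RP_j\Omega\|^2=\la P_j^*P_j\Omega,\psi_R^2\Omega\ra$ is bounded in $R$. Hence $P_j\Omega$ is in the domain of $\psi$, and (\ref{weak}) gives
\[
\la\psi P_1\Omega,P_2\Omega\ra=\la P_2^*P_1\Omega,\xi_f\ra.
\]
Choose a non-empty open $\cS\subset\cW'$ whose shadow is disjoint from that of $\supp f$. It is space-like to the causal future of $\supp f$. For $P_2\in\cP(\cS)$, locality and (\ref{yf}) therefore give
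\[
\la\phi^{\rm out}(f)P_1\Omega,P_2\Omega\ra=\la P_2^*P_1\Omega,\xi_f\ra.
\]
Thus $\phi^{\rm out}(f)=\psi$ on $\cP(\cW')\Omega$. The time-reflected argument shows the same for $\phi^{\rm in}(f)$. Two symmetric operators on $\cD$ which agree on a dense subspace are equal. This proves Corollary \ref{trivial}.

In particular, under these assumptions the S-matrix is the identity, and a state which is quasi-free for $\phi^{\rm in}$ is quasi-free for $\phi^{\rm out}$.

\section{The case of light particles}
\label{s8}

We finally show that the restriction to the principal series cannot be dropped. Consider the Klein-Gordon field of mass $0<m<n/2$ in the Bunch-Davies representation, with Weyl operators $W_0(\eta)$. Let $\cA$ be the subnet invariant under $\phi\mapsto-\phi$, restricted to the space of even particle number. The vacuum is cyclic for its local algebras, and it fulfills Condition \ref{cond}; part (iii) follows from cyclicity and Takesaki's theorem. For sufficiently small $m$, the two-particle space contains an irreducible subspace $\cH_0$ in the complementary series \cite{BEM2}.

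\begin{theorem}
\label{light}
For this net and $\cH_1=\cH_0+J\cH_0$, the conclusion of Theorem \ref{main} is false.
\end{theorem}

Suppose that it holds, and take $0\neq\xi\in H_1(\cW)$. This is a two-particle vector. There is a self-adjoint $\psi$ affiliated with $\cA(\cW)$ which is Gaussian in the vacuum and satisfies $\psi\Omega=\xi$. In particular $\|\psi\xi\|^2=3\|\xi\|^4$.

Let $\eta$ be a one-particle vector of the Klein-Gordon field in the real subspace belonging to $\cW'$. Then $C=W_0(s\eta)+W_0(-s\eta)$ lies in $\cA(\cW')$. Hence $\la\xi,C\Omega\ra$ is real, and so is $\la\xi,\eta^{\otimes2}\ra$. Moreover $\la\psi\xi,C\Omega\ra=\la\xi,C\xi\ra$. We multiply this identity by $e^{s^2\|\eta\|^2/2}$ and compare the coefficients of $s^4$. For the four-particle component $\Psi_4$ of $\psi\xi$ we find
\[
\tfrac1{\sqrt{24}}\la\Psi_4,\eta^{\otimes4}\ra=\tfrac12|\la\xi,\eta^{\otimes2}\ra|^2=\tfrac12\la\xi\otimes\xi,\eta^{\otimes4}\ra.
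\]
The vectors $\eta^{\otimes4}$ are total in the four-particle space, so $\Psi_4=\sqrt6\,{\rm Sym}(\xi\otimes\xi)$. Let $T$ be the Hilbert-Schmidt operator with kernel $\xi$. Counting permutations gives $\|\Psi_4\|^2=2\|\xi\|^4+4\,{\rm tr}\,(T^*T)^2$. The vacuum component of $\psi\xi$ is $\|\xi\|^2\Omega$. Thus $\|\psi\xi\|^2>3\|\xi\|^4$, a contradiction. This proves Theorem \ref{light}.

\appendix

\section{Proof of Lemma \ref{residue}}
\label{appA}

We use the Casimir equation recursively, as in the theory of asymptotic expansions of matrix coefficients \cite{CM}. The representation $U$ need not be irreducible or admissible, since self-adjointness of the Casimir operator suffices.

Let $D$ be the generator of $U(a_t)$, and let $N_j$ be the generators of the translations. We regard them as skew-symmetric operators on $\cH^\infty$. Let $\bar N_j$ be generators of the opposite nilpotent subgroup, dual to the $N_j$ up to a common factor. Then
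\[
U(a_t)N_j=e^{-t}N_jU(a_t).
\]
With suitable normalizations, the Casimir operator plus $n^2/4$ is
\begin{equation}
\cC=(D+n/2)^2+\sum_{j=1}^nN_j\bar N_j+C_M,
\end{equation}
where $C_M$ is a real multiple of the Casimir operator of $M$. The operator $\cC$ is essentially self-adjoint on $\cH^\infty$, and its closure commutes with $U$ \cite{NS}. Bounded functions of $\cC$ therefore act continuously on $\cH^\infty$. The operators $D$ and $\bar N_j$ map each $\cH^\infty_\Sigma$ continuously into some $\cH^\infty_{\Sigma'}$.

Splitting $\Psi$ into its $M$-isotypic components, we may assume $C_M\Psi=c\Psi$ with $c\in\R$. For $v(t)=e^{nt/2}\la\Phi,U(a_t)\Psi\ra$ we then have
\[
e^{nt/2}\la\cC\Phi,U(a_t)\Psi\ra=v''(t)+cv(t)-e^{-t}\sum_je^{nt/2}\la N_j\Phi,U(a_t)\bar N_j\Psi\ra.
\]
Taking Laplace transforms for $\re s>n/2$ gives
\[
\ell\big(s;(\bar s^2+c-\cC)\Phi,\Psi\big)=\la\Phi,(s+D+n/2)\Psi\ra+\sum_j\ell(s+1;N_j\Phi,\bar N_j\Psi).
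\]
In the open quadrant $\re s>0$, $\im s>0$, the number $s^2$ is not real. So $\Phi_s=(\bar s^2+c-\cC)^{-1}\Phi$ is defined there, and it is antiholomorphic in $s$ with values in $\cH^\infty$. Replacing $\Phi$ by $\Phi_s$, we obtain
\begin{equation}
\label{rec}
\ell(s;\Phi,\Psi)=\la\Phi_s,(s+D+n/2)\Psi\ra+\sum_j\ell(s+1;N_j\Phi_s,\bar N_j\Psi).
\end{equation}

We claim that for every $k\geq0$ the form $\ell$ extends holomorphically to the set $\im s>0$, $\re s>\max(0,n/2-k)$, and that the extension is jointly continuous on each $\cH^\infty\times\cH^\infty_\Sigma$, locally uniformly in $s$. For $k=0$ this is clear from the definition. Formula (\ref{rec}) gives the step from $k$ to $k+1$. After finitely many steps the whole quadrant is reached, and (\ref{rec}) holds there.

Finally let $s=i\mu+\eps$. The functions $x\mapsto\eps(\bar s^2+c-x)^{-1}$ on $\R$ are bounded by $1/(2\mu)$. As $\eps\downarrow0$ they converge pointwise to $i/(2\mu)$ times the indicator function of $\{c-\mu^2\}$. Hence $\eps\Phi_s$ converges in $\cH^\infty$ to some $\Phi_0$. Since $1+i\mu$ is an interior point of the quadrant, (\ref{rec}) yields
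\[
b_\mu(\Phi,\Psi)=\la\Phi_0,(i\mu+D+n/2)\Psi\ra+\sum_j\ell(1+i\mu;N_j\Phi_0,\bar N_j\Psi).
\]
The right hand side is continuous in $\Psi$, which proves the lemma.

\section{Proof of Lemma \ref{number}}
\label{appB}

We show that $T_A$ is bounded, and then that it is smoothing.

1) The wedges $g\cW_0$ contain $\bar\cO$ for all $g$ near the identity. Choose two of them with different points $p_1,p_2$ at future infinity, and cover $\cI$ by open sets $B_1,B_2$ with $p_j\notin\bar B_j$. Since $\Xi^{-1}$ is bounded, each $\xi\in\cH_1$ is a sum $\xi_1+\xi_2$ with $\xi_j\in L(B_j)$ and $\|\xi_j\|\leq C\|\xi\|$. By the Weyl relations, $\psi(\xi)$ extends $\psi(\xi_1)+\psi(\xi_2)$. Lemma \ref{dom} thus shows that $A\Omega$ is in the domain of $\psi(\xi)$ and
\begin{equation}
\label{bd}
\|a(\xi)A\Omega\|+\|a^*(\xi)A\Omega\|\leq C\|\xi\|\,\|A\|_*,\qquad A\in\cA_\infty(\cO).
\end{equation}
Here $\|A\|_*$ is a finite sum of norms of $A$ and its derivatives.

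2) Let $\cW$ be any wedge containing $\bar\cO$, and put $K=K_\cW$. Let $\xi\in\cH_1$ be a unit vector with $K$-spectrum in $[j,j+1]$, where $j\in\Z$. We claim that
\begin{equation}
\label{decay}
\|T_A\xi\|\leq C_N(1+|j|)^{-N}\qquad\forall N\in\N,
\end{equation}
with constants independent of $j$ and $\xi$. For $j=0$ this is (\ref{bd}).

Let $S=J_\cW e^{-\pi K}$ and $S'=J_\cW e^{\pi K}$ be the Tomita operators of $\cW$ and $\cW'$. We can write $\xi=\xi_1+i\xi_2$ with $\xi_1,\xi_2\in H_1(\cW)$, and then $S\xi=\xi_1-i\xi_2$. On $A\Omega$ we have
\begin{equation}
\label{Y}
\psi(\xi_1)-i\psi(\xi_2)=a(\xi)+a^*(S\xi).
\end{equation}
The same holds with $\cW'$ and $S'$ in place of $\cW$ and $S$.

Suppose $j\leq-1$. We use the version of (\ref{Y}) for $\cW'$, whose left hand side commutes with $A$ by Theorem \ref{local}. It gives $T_A\xi=AS'\xi-a^*(S'\xi)A\Omega$. Since $\|S'\xi\|\leq e^{\pi(j+1)}$, the claim follows from (\ref{bd}).

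Suppose $j\geq1$. Let $e$ be the spectral projection of $K$ for $(-\infty,-j/2)$, and put $\Psi=T_A\xi+a^*(S\xi)A\Omega$. By (\ref{Y}) and Theorem \ref{local},
\[
\la A'\Omega,\Psi\ra=\la A^*\xi,A'^*\Omega\ra\qquad\forall A'\in\cA(\cW)'.
\]
This means that $\Psi$ is in the domain of $S$, with $S\Psi=A^*\xi$. Hence $\|e^{-\pi K}\Psi\|\leq\|A\|$, and $\|e\Psi\|\leq e^{-\pi j/2}\|A\|$. As $\|S\xi\|\leq e^{-\pi j}$, we get $\|eT_A\xi\|\leq Ce^{-\pi j/2}$ from (\ref{bd}).

For the remaining part put $A(t)=\alpha_{\Lambda_\cW(t)}(A)$, which lies in $\cA_\infty(\cO)$ for small $t$. Covariance gives
\[
e^{it(K+j)}T_A\xi=T_{A(t)}\,e^{it(K-j)}\xi.
\]
By (\ref{bd}), the right hand side is smooth near $t=0$, with derivatives bounded uniformly in $j$ and $\xi$. Therefore $\|(K+j)^NT_A\xi\|\leq C_N$, and so $\|(1-e)T_A\xi\|\leq C_N(2/j)^N$. This establishes (\ref{decay}).

3) Summing (\ref{decay}) over $j$ shows that $T_A(1+|K_\cW|)^N$ extends to a bounded map for every $N$. So the range of the adjoint $T_A^*$ lies in the domain of every power of $K_\cW$. The boost generators of the wedges $g\cW_0$, with $g$ near the identity, span the Lie algebra of $G$. Indeed, by analyticity their span is ${\rm Ad}\,G$-invariant, and the Lie algebra is simple. By Goodman's theorem \cite[Theorem 1.1]{Go}, a vector is smooth if it lies in the domains of all powers of the generators in some basis. Hence $T_A^*$ maps $\cH$ into the smooth vectors of $\cH_1$.

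Let $C_0\geq0$ be the Casimir operator of the rotation group $SO(d)\subset G$ on $\cH_1$. By the closed graph theorem, $(1+C_0)^NT_A^*$ is bounded for every $N$. As a representation of $SO(d)$, the space $\cH_1$ is induced from a finite-dimensional representation of $M$. It is thus contained in a finite multiple of $L^2(SO(d))$, where $(1+C_0)^{-N}$ is Hilbert-Schmidt for large $N$. Hence $T_A^*$ and $T_A$ are Hilbert-Schmidt, which proves the lemma.

\end{document}
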